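# Ferrers diagrams with holes: the $k$-hole $n!$ conjecture is false, and the one-hole conjectures are true

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Bergeron and J.-C. Aval conjectured an extension of the $n!$ theorem to Ferrers diagrams with $k$ holes in the shadow of a cell. We show that it is false for every $k\ge108$. For one hole we prove it, together with the character formula and the four-term recursion conjectured by Bergeron, Bergeron, Garsia, Haiman and Tesler.

## 1. Introduction

For a set $D\subset\mathbb N^2$ of $n$ cells, let $\Delta_D=\det(x_u^ay_u^b)_{1\le u\le n,\,(a,b)\in D}$. Let $M_D$ be the span of all partial derivatives of $\Delta_D$.

Let $\mu$ be a partition of $n+k$, and let $(i,j)$ be its cell in row $i$ and column $j$, counted from $0$. The *shadow* of $(i,j)$ is $\{(a,b)\in\mu: a\ge i,\ b\ge j\}$. It is a translate of a partition $\tau$, whose size we denote by $s$. Put
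$$M^k_{ij}=\sum_T M_{\mu\setminus T},$$
where $T$ runs over the $k$-subsets of the shadow. For $k=1$ this is $M_{\mu/ij}:=M_{\mu\setminus\{(i,j)\}}$ [BBGHT, Prop. I.3].

**Conjecture** (F. Bergeron, in [A]). $\dim M^k_{ij}=\binom sk\, n!$.

### Previous results

* Aval [A] proved the inequality $\le$, extending the case $k=1$ from [BBGHT]. He also determined the part of $y$-degree zero, extending [ABB].
* Haiman [H1] proved that $M_\mu$ has dimension $|\mu|!$, and that its bigraded Frobenius characteristic is the modified Macdonald polynomial $\widetilde H_\mu$. This gives the cases $k=0$, $k=s$ and $(i,j)=(0,0)$.
* For $k=1$, Conjectures I.2 and I.3 of [BBGHT] predict the module structure and the bigraded character.
* In 2026, Guo, Kang and Xiong [GKX] proved Butler's conjecture. Guo, Kang, Su and Xiong [GKSX] then proved the "Science Fiction" predictions of Bergeron and Garsia, including the $N!/k$ conjecture. These results concern a single hole at a corner of $\mu$.

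### New results

**Theorem A.** For every $k\ge108$ there are a partition $\mu$ and a cell $(c,0)\in\mu$ such that
$$\dim M^k_{c,0}<\binom sk\, n!.$$
One can take the first $c$ rows of $\mu$ to have equal length.

The space $M^k_{ij}$ contains $\binom sk$ independent alternants. So in Theorem A it is not even a multiple of the regular representation.

**Theorem B.** For every $\mu\vdash n+1$ and $(i,j)\in\mu$, the module $M_{\mu/ij}$ is a sum of $s$ regular representations of $\mathfrak S_n$. Its bigraded Frobenius characteristic is
$$C_{\mu/ij}=\sum_{\rho}c_{\tau\rho}(q,t)\,\widetilde H_{\mu-\tau+\rho}.$$
Here $\rho$ runs over the partitions obtained by removing a corner of $\tau$, and $\mu-\tau+\rho$ is $\mu$ with the corresponding corner removed. The Pieri coefficients $c_{\tau\rho}$ are defined by $\partial_{p_1}\widetilde H_\tau=\sum_\rho c_{\tau\rho}\widetilde H_\rho$.

This proves Conjectures I.2 and I.3 of [BBGHT]. By [BBGHT, Theorem I.1] it also proves their four-term recursion
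$$(t^l-q^a)\,C_{\mu/ij}=(t^l-q^{a+1})\,C_{\mu/i,j+1}+(t^{l+1}-q^a)\,C_{\mu/i+1,j}-(t^{l+1}-q^{a+1})\,C_{\mu/i+1,j+1}.$$
Here $a$ and $l$ are the arm and leg of $(i,j)$, and cells outside $\mu$ contribute $0$.

Theorem A is the main result, and it is independent of [GKSX]. Theorem B uses one vanishing theorem from that preprint; a link between the one-hole modules and Science Fiction was anticipated in [BBGHT]. The proof of Theorem A gives no bound on $|\mu|$, and it leaves the range $2\le k\le107$ open.

To prove Theorem A, we show that the conjecture forces a lower bound on the depth of certain complexes built from the ideal of alternants (Sections 3–5). A degeneration violates this bound (Section 6). It gains one unit of projective dimension at each point of an $h\times h$ grid, at a cost in codimension that is only linear in $h$.

## 2. Preliminaries

### Notation

We work over $\mathbb C$. Put $S=\mathbb C[x,y]$ and $R_n=S^{\otimes n}$, with variables $z_u=(x_u,y_u)$. Let $A_n=R_n\rtimes\mathfrak S_n$, and let $\varepsilon$ be the sign character. Let $\mathfrak a_n\subset R_n$ be the ideal generated by the alternants. Put
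$$\Pi_n=\mathbb C[x_1,\dots,x_n]^{\mathfrak S_n}\otimes\mathbb C[y_1,\dots,y_n]^{\mathfrak S_n}.$$
This is a polynomial ring, and $R_n$ is free over it. The elements $x_u^n$ and $y_u^n$ vanish in $R_n\otimes_{\Pi_n}\mathbb C$.

Tensor products, pullbacks, fibres, direct images and duals are derived. Permutations of tensor factors follow the Koszul sign rule. For complexes of $A_n$-modules we write
$$M\otimes_{A_n}M'=(M\otimes_{R_n}M')^{\mathfrak S_n}.$$
The dual $M^\vee$ may be taken over $R_n$ or over $\Pi_n$; the two agree equivariantly. A complex is *connective* if it has no cohomology in positive degrees.

### Hilbert schemes

Let $H_n$ be the Hilbert scheme of ideals of colength $n$ in $S$. It is smooth of dimension $2n$, with trivial canonical bundle. Let $\mathcal I\subset S\otimes\mathcal O$ be the universal ideal, $B=(S\otimes\mathcal O)/\mathcal I$, and $\mathcal O(1)=\det B$. The sheaf $\mathcal I$ is flat over $H_n$ and has projective dimension at most $1$ on $H_n\times\mathbb C^2$.

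We use the following results of Haiman [H1, H2].

**(F1)** The Procesi bundle $P_n$ is a quotient algebra of $R_n\otimes\mathcal O$ whose fibres are regular representations. Its fibre at the monomial ideal $I_\mu$ is $R_\mu=R_n/\operatorname{Ann}\Delta_\mu$. We have $P_n^{\mathfrak S_n}=\mathcal O$ and $P_n^{\mathfrak S_{n-1}}=B$. The sign component is $\mathcal O(1)$, and $P_n^\vee\cong P_n(-1)\otimes\varepsilon$.

**(F2)** The functors $\Phi(G)=R\Gamma(H_n,P_n\otimes G)$ and $\Psi(M)=P_n\otimes_{A_n}M$ are derived equivalences, and $\Phi^{-1}(M)=\Psi(M\otimes\varepsilon)(-1)$.

**(F3)** The ideal $\mathfrak a_n$ equals $\bigcap_{u<v}(x_u-x_v,y_u-y_v)$ and is free over $\mathbb C[y_1,\dots,y_n]$. By translation invariance, its projective dimension is therefore at most $n-1$. Also $\Phi(\mathcal O(1))=\mathfrak a_n\otimes\varepsilon$; equivalently, $\Psi(\mathfrak a_n)=\mathcal O(2)$.

**(F4)** The nested Hilbert scheme $H_{n-1,n}$ is smooth and irreducible of dimension $2n$. Let $\pi$ and $\varpi$ be its projections to $H_n$ and $H_{n-1}$. Then $\pi_*\varpi^*P_{n-1}=P_n$, compatibly with $R_n\rtimes\mathfrak S_{n-1}$.

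The projection formula and Grothendieck duality give
$$R\Gamma(\Psi(M)\otimes G)=M\otimes_{A_n}\Phi(G),\qquad \Phi(G)^\vee=\Phi(G^\vee(-1))\otimes\varepsilon. \tag{1}$$
In particular $\Phi(\mathcal O(-2))=\mathfrak a_n^\vee$.

We also use two standard facts.

* *Factorization.* Near a disjoint union of subschemes, $H_n$ is analytically a product of smaller Hilbert schemes, and $P_n$ is induced from the product of their Procesi bundles.
* The subschemes supported at a given point form an irreducible variety of dimension $n-1$, in which those lying on a smooth curve are dense [Br].

### Depth

Several arguments below adapt the depth method of [H1, H2]. Let $F$ be a bounded coherent complex on a smooth variety, and let $\eta$ be a scheme point. Define $\operatorname{pd}_\eta F$ as minus the lowest degree of the fibre of $F$ at $\eta$. Define $\operatorname{depth}_\eta F$ as the lowest degree of its local cohomology at $\eta$. Then
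$$\operatorname{depth}_\eta F=\operatorname{codim}\eta-\operatorname{pd}_\eta F.$$
At a generic point of the support of $F$, the depth is the lowest degree in which $F_\eta$ has cohomology.

Suppose that $F$ is a torsion-free sheaf outside a proper closed set $Z$. If $F$ has depth at least $1$ at all points of $Z$, then it has no negative cohomology and $\mathcal H^0F$ is torsion-free. If the depth is at least $2$, then $\mathcal H^0F$ is the ordinary direct image of its restriction to the complement of $Z$.

**Lemma 1.** For $e\ge1$, the locus in $H_n$ where $\pi$ has fibre dimension at least $e$ has codimension greater than $2e$.

*Proof.* The fibre over $I$ is the union of the projectivized socles of the local factors of $S/I$. Suppose the socle at $z$ has dimension $r$. Near $(I,z)$, the ideal $\mathcal I$ has an $(r+1)\times r$ Hilbert–Burch matrix vanishing at $(I,z)$.

Every first-order perturbation of the Hilbert–Burch matrix of $I$ at $z$ defines a deformation of $I$. Hence the $r(r+1)$ entries have independent differentials. The locus with socle dimension $r=e+1$ at some point therefore has codimension at least $r(r+1)-2>2e$ in $H_n$. ∎

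### The conjecture as a rank condition

Let $N=n+k$, and let $\mathfrak S_k$ permute the last $k$ variables. The invariants of $\mathfrak S_k$ are generated by $R_n$ and the power sums in those variables. Power sums in all $N$ variables are functions on $H_N$. Hence $R_n\otimes\mathcal O\to P_N^{\mathfrak S_k}$ is surjective.

For $f\in S$, let $r_k(I,f)$ be the rank of multiplication by $f^{[k]}=f(z_{n+1})\cdots f(z_N)$ on the fibre of $P_N^{\mathfrak S_k}$ at $I$.

**Lemma 2.** For $f=x^iy^j$ we have $R_n/\operatorname{Ann}M^k_{ij}\cong f^{[k]}R_\mu^{\mathfrak S_k}$. In particular $\dim M^k_{ij}=r_k(I_\mu,f)$.

*Proof.* As in [A], Laplace expansion gives
$$f^{[k]}(\partial)\Delta_\mu=\sum_T \kappa_T\,\Delta_{T-(i,j)}(z_{n+1},\dots,z_N)\,\Delta_{\mu\setminus T}(z_1,\dots,z_n),$$
where $T$ runs over the $k$-subsets of the shadow and $\kappa_T\ne0$. The first factors are linearly independent. So $g\in R_n$ kills $M^k_{ij}$ exactly when $gf^{[k]}=0$ in $R_\mu$. ∎

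## 3. The conjecture implies a vanishing theorem

Let $(\mathrm C_k)$ be the conjecture for $k$ holes, restricted to cells $(c,0)$ with $c\ge1$ and partitions whose first $c$ rows have equal length. The ideals concerned are $I_\mu=x^cJ+(y^m)$, where $J$ is a monomial ideal of colength $s$ containing $y^m$.

**Lemma 3.** For $k\ge2$, $(\mathrm C_k)$ implies $(\mathrm C_{k-1})$.

*Proof.* Take such an $I_\mu$, of colength $N$, and put
$$I'=I_\mu\cap(x-1,y)=x^cJ'+(y^m),\qquad J'=J\cap(x-1,y).$$
The torus degenerates $J'$ to a monomial ideal. So semicontinuity and $(\mathrm C_k)$ give $r_k(I',x^c)\ge\binom{s+1}k(N+1-k)!$. Factorization gives
$$r_k(I',x^c)=(N+1-k)\,r_k(I_\mu,x^c)+r_{k-1}(I_\mu,x^c).$$
Aval's upper bounds for the two terms on the right add up to $\binom{s+1}k(N+1-k)!$. Both bounds are therefore attained. ∎

It is thus enough to disprove $(\mathrm C_{108})$.

Fix $c\ge1$. Let $U_u$ be the affine space of monic polynomials of degree $u$ in $y$. For $(J,h)\in H_s\times U_u$ put $g=\chi_Jh$, where $\chi_J\in J$ is the characteristic polynomial of $y$ on $S/J$. Define
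$$\sigma(J,h)=x^cJ+(g).$$
The quotient by this ideal is an extension of $S/(x^c,g)$ by $S/J$. So $\sigma$ is a morphism to $H_N$, where $N=s+c(s+u)$. In families,
$$\sigma(J,h)\cong\operatorname{cone}\bigl(S\xrightarrow{(-g,\;x^c)}J\oplus S\bigr). \tag{2}$$

Write $s=d+k$ and $n=N-k$. For an $\mathfrak S_k$-equivariant complex $G$ on $H_d\times(\mathbb C^2)^k$, define a complex on $H_s$ by
$$E_k(G)=\Psi\operatorname{Ind}_{\mathfrak S_d\times\mathfrak S_k}^{\mathfrak S_s}\Psi^{-1}(G).$$
We use the same notation with an extra factor $U_u$, and for complexes pulled back from $H_d$. Finally, define
$$\sigma_k:H_d\times(\mathbb C^2)^k\times U_u\to H_n,\qquad (J',z_1,\dots,z_k,h)\mapsto\sigma\Bigl(J',\,h\prod_{v=1}^k(y-y_v)\Bigr).$$

**Proposition 4.** Assume $(\mathrm C_k)$. Then $\mathcal E_k=E_k(\sigma_k^*P_n)$ is a vector bundle in degree $0$, for all $c,d,u$. Consequently
$$E_k(\sigma_k^*\Psi M)=\mathcal E_k\otimes_{A_n}M$$
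is connective whenever $M$ is connective.

*Proof.* We induct on $k$, using Lemma 3. The case $k=0$ is (F1).

*Step 1: bounds on $\mathcal E_k$.* By definition, $\mathcal E_k$ consists of the $\mathfrak S_d\times\mathfrak S_k$-invariants of $P_s\otimes_{R_s}\Psi^{-1}(\sigma_k^*P_n)$. It is a summand of the $\mathfrak S_d\times\mathfrak S_{k-1}$-invariants. By (F4), the latter equal $\pi_*\mathcal V$, where $\mathcal V$ is the pullback of $\mathcal E_{k-1}$ from $H_{s-1}\times U_{u+1}$ to $H_{s-1,s}\times U_u$.

By induction $\mathcal V$ is a vector bundle. So $\mathcal E_k$ has no negative cohomology, and $\mathcal H^0\mathcal E_k$ is torsion-free. At a point where $\pi$ has fibre dimension $e$, its cohomology lies in degrees at most $e$. By duality, $\operatorname{pd}\mathcal E_k\le e$ there.

*Step 2: generation outside codimension two.* The map $R_n\otimes\mathcal O\to P_n$ and the unit of $E_k(\mathcal O)=P_s^{\mathfrak S_d\times\mathfrak S_k}$ give a map
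$$\gamma:R_n\otimes\mathcal O\to\mathcal H^0\mathcal E_k.$$
It is surjective on each of the following two open sets.

* Where $J$ is reduced, the fibre of $\mathcal E_k$ is the sum of the fibres of $P_n$ at the ideals $x^cJ'+(g)$, with $J'\supset J$ of colength $d$. These are quotients of $R_n$ with disjoint supports.
* Where $x$ is invertible on $S/J$, factorization writes $\mathcal E_k$ as a sum of copies of $P_s^{\mathfrak S_k}\otimes P_{n-d}|_{(x^c,g)}$, indexed by the $d$-subsets of $\{1,\dots,n\}$. These too are quotients of $R_n\otimes\mathcal O$ with disjoint supports.

The complement of the union of these open sets has codimension at least $2$.

*Step 3: $\mathcal H^0\mathcal E_k$ is locally free.* Put $f=x^c$. At a general point, the description in Step 2 identifies $\operatorname{im}\gamma$ with the image of $f^{[k]}$ on $\sigma^*P_N^{\mathfrak S_k}$, as quotients of $R_n$. Both have rank $\binom sk n!$. Since both sheaves are torsion-free quotients of $R_n\otimes\mathcal O$, they are isomorphic.

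The locus where the rank of $f^{[k]}$ drops is closed and torus-stable. By $(\mathrm C_k)$ it contains no fixed point, so it is empty. Hence $\operatorname{im}\gamma$ is locally free. It agrees with the torsion-free sheaf $\mathcal H^0\mathcal E_k$ outside codimension $2$, so the two are equal.

*Step 4: no higher cohomology.* Suppose that $\eta$ is a generic point of the support of $\tau_{>0}\mathcal E_k$. Let $e\ge1$ be the fibre dimension at $\eta$. Lemma 1 gives $\operatorname{depth}_\eta\mathcal E_k>e$ and $\operatorname{depth}_\eta\mathcal H^0\mathcal E_k>2e$. Hence $\operatorname{depth}_\eta\tau_{>0}\mathcal E_k>e$. This contradicts Step 1. ∎

## 4. A resolution by partial matchings

To apply Proposition 4 we need complexes $\Psi M$, with $M$ connective, that can be computed from the ideal viewed only as an $S$-module. The construction below was suggested by the plethystic identities of [GHT]. For $l=1$ it starts like Scala's complex [Sc].

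Let $R_l$ have variables $w_1,\dots,w_l$, and let $R_N$ have variables $z_1,\dots,z_N$. Define a complex $C_{l,N}$ of $A_l\otimes A_N$-modules by
$$C^i_{l,N}=\bigoplus_{|\mathsf m|=i}\ (R_l\otimes R_N)/(w_u-z_v:(u,v)\in \mathsf m)\ \otimes\ \det(\mathbb C^{\mathsf m}).$$
Here $\mathsf m$ runs over the matchings with $i$ edges between $\{1,\dots,l\}$ and $\{1,\dots,N\}$. The differential is the signed sum of the restriction maps that add one edge.

Write $\mathcal I^{\boxtimes l}$ for the $l$-th tensor power of $\mathcal I$ over $\mathcal O_{H_N}$. It is a sheaf of $A_l$-modules.

**Proposition 5.** On $H_l\times H_N$ we have $(\Psi\boxtimes\Psi)(C_{l,N})\cong\Phi^{-1}(\mathcal I^{\boxtimes l})$.

*Proof.* Call the two sides $\mathcal C$ and $\mathcal K$. They map to $\mathcal O$, through $C\to C^0$ and $\mathcal I^{\boxtimes l}\subset R_l\otimes\mathcal O$. We show by induction on $l+N$ that these maps identify both with the same ideal sheaf. This is trivial if $l=0$ or $N=0$.

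Let $Z$ be the locus where all $l+N$ points coincide. It is irreducible of codimension $l+N$. Outside $Z$ the claim follows from factorization and induction.

The complex $\mathcal K$ is connective, and $\operatorname{pd}\mathcal K\le l$. The module $C^i$ has projective dimension $2i$ and sits in degree $i$, so $\operatorname{pd}\mathcal C\le\min(l,N)$. Thus both complexes have depth at least $N$ along $Z$. In particular $\mathcal K$ is an ideal sheaf.

If $l=1$, then $\mathcal C=[S\otimes\mathcal O\to B]=\mathcal I=\mathcal K$.

If $N=1$, then by symmetry $\mathcal C$ is the universal ideal on $H_l\times\mathbb C^2$. Let $\mathfrak m_z$ be the ideal of the point $z\in\mathbb C^2$. The sheaf $\mathcal K(1)$ is the image of $\Lambda^l\mathfrak m_z\to\det B$. So $\mathcal K$ is the Fitting ideal of $B/\mathfrak m_zB$, which is again the universal ideal.

Now let $l,N\ge2$. The depth bounds show that $\mathcal C$ has no negative cohomology and that $\mathcal H^0\mathcal C=\mathcal K$. It remains to prove $\tau_{>0}\mathcal C=0$. This assertion is symmetric in $l$ and $N$, so assume $N\ge l$.

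The $i$-th term of $\mathcal C$ is
$$\bigl(P_l^{\mathfrak S_{l-i}}\otimes_{R_i}P_N^{\mathfrak S_{N-i}}\otimes\varepsilon\bigr)^{\mathfrak S_i}.$$
Near a general point of $Z$, the two ideals have the form $(x-\xi(y),\chi(y))$ and $(y-\xi'(x),\chi'(x))$ in suitable linear coordinates. The two graphs meet transversally at one nearby point.

There the spectra of the two tensor factors are smooth: they parametrize $i$ ordered roots of $\chi$ and of $\chi'$. The $2i$ equations $w_u=z_u$ are transversal, and they put all these points at the intersection of the graphs. So there are no higher Tor sheaves, and $\mathfrak S_i$ acts trivially on the tensor product. The terms with $i\ge2$ therefore vanish. The term with $i=1$ is the structure sheaf of a closed subscheme, onto which $\mathcal O$ surjects. Hence $\tau_{>0}\mathcal C=0$ at the generic point of $Z$.

A generic point of the support of $\tau_{>0}\mathcal C$ thus has codimension at least $l+N+1$. There $\mathcal C$ and $\mathcal K$ have depth at least $N+1$, so $\tau_{>0}\mathcal C$ has depth at least $N$.

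But $C_{l,N}$, and hence $\mathcal C$, has no cohomology in degrees $\ge N$. This is clear for $l<N$. For $l=N$, every matching with $N-1$ edges has a unique extension, so the last differential is surjective. Thus $\tau_{>0}\mathcal C=0$. ∎

For a complex $V$ of $A_l$-modules put $D(V)=\Phi(\Psi(V)(-2))$. The functor $D$ is an equivalence, linear over $\Pi_l$, and $D(R_l)=\mathfrak a_l^\vee$. Define a complex on $H_N$ by
$$\Theta_N(V)=D(V)\otimes_{A_l}(\mathcal I[1])^{\boxtimes l}. \tag{3}$$
By (1) and (F2), it equals $R\Gamma(H_l,\Psi(V)(-1)\otimes\mathcal K)[l]$. Proposition 5 now gives
$$\Theta_N(V)\cong\Psi\bigl((V\otimes\varepsilon)\otimes_{A_l}C_{l,N}\bigr)[l]. \tag{4}$$

**Corollary 6.**

(a) If $V$ is connective, so is $\Psi^{-1}\Theta_N(V)$.

(b) If $E_{k'}\Theta_d(V)$ is connective for all $d$ and all $k'\le k$, then $\Theta_s(\operatorname{Ind}(V\boxtimes R_k))$ is connective for all $s$.

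*Proof.* Part (a) follows from (4), since $C_{l,N}$ lies in degrees at most $l$.

For (b), filter $C_{l+k,s}$ by the number $k'$ of matched vertices among $w_{l+1},\dots,w_{l+k}$. The orientation character of these $k'$ edges cancels the sign character in (4). So the graded pieces of $\Theta_s(\operatorname{Ind}(V\boxtimes R_k))$ are
$$E_{k'}\Theta_{s-k'}(V)\otimes\Lambda^{k-k'}S\,[k-k'].$$
All of them are connective. ∎

## 5. The conjecture implies a depth inequality

For a complex $M$ of $A_l$-modules write $\overline M=M\otimes_{\Pi_l}\mathbb C$.

**Lemma 7.** Let $\alpha',\alpha'':F_1\to F_0$ be maps of bounded complexes of flat $S$-modules, possibly over a base scheme. Let $F=\operatorname{cone}(x^l\alpha'+y^l\alpha'')$. Then
$$\overline M\otimes_{A_l}F^{\boxtimes l}\cong\overline M\otimes_{A_l}(F_0\oplus F_1[1])^{\boxtimes l}.$$

*Proof.* Represent $M$ by projective modules. The terms of $\overline M$ are then killed by all $x_u^l$ and $y_u^l$. So the map defining the cone contributes zero to the differential. ∎

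On $H_a\times\operatorname{Spec}\Pi_k$ define
$$F_k^-=\Lambda^k_{\mathcal O}\,\mathcal I,\qquad F_k^+=\mathfrak a_k\otimes_{A_k}\mathcal I^{\boxtimes k}.$$
Let $\mathfrak a_{a+k}^+$ and $\mathfrak a_{a+k}^-$ be the parts of $\mathfrak a_{a+k}$ that are symmetric and alternating, respectively, in the last $k$ variables. They are $A_a\otimes\Pi_k$-modules.

**Lemma 8.** We have $\Psi(\mathfrak a_{a+k}^\pm)\cong F_k^\pm(2)$. Consequently $(\mathfrak a_{a+k}^\pm)^\vee\cong\Phi\bigl((F_k^\pm)^\vee(-2)\bigr)$.

*Proof.* On $H_a\times(\mathbb C^2)^k$ consider the connective complexes $\Psi(\mathfrak a_{a+k})$ and $\mathfrak a_k\otimes_{R_k}\mathcal I^{\boxtimes k}$. Call the last $k$ points marked. Where no marked point meets any other point, both complexes are line bundles, by (F3).

Consider a cluster of $a'$ unmarked and $k'$ marked points. Its contributions to the codimension of the stratum, and to upper bounds for the two projective dimensions, are as follows.

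| cluster | codimension | first complex | second complex |
|---|---|---|---|
| $k'=0$ | $a'-1$ | $a'-1$ | $0$ |
| $a'=0$ | $2k'-2$ | $k'-1$ | $k'-1$ |
| $a',k'\ge1$ | $a'-1+2k'$ | $a'+k'-1$ | $2k'-1$ |

So both complexes have depth at least $1$ at all remaining points, and both are torsion-free sheaves. They therefore equal their images in $\mathcal O\otimes R_k$. These images are $(\mathfrak a_{a+k}\cdot(P_a\otimes R_k))^{\mathfrak S_a}$ and $\mathfrak a_k\cdot\mathcal I^{\boxtimes k}$.

Locally on $H_a$, split $S\otimes\mathcal O=B\oplus\mathcal I$, and let $\delta$ generate $\mathcal O(1)\subset P_a$. Sections of $\mathcal I$ vanish in $P_a$ at each unmarked variable. Hence the alternants in $a+k$ variables span $\delta\cdot\Lambda^k\mathcal I$ in $P_a\otimes R_k$. Since $(\delta P_a)^{\mathfrak S_a}=\delta^2\mathcal O$, we get
$$\Psi(\mathfrak a_{a+k})=\mathcal O(2)\otimes R_k\cdot\Lambda^k\mathcal I.$$
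The alternating part of $R_k\cdot\Lambda^k\mathcal I$ is $\Lambda^k\mathcal I$. Its symmetric part is $\Lambda^kS\cdot\Lambda^k\mathcal I=(\mathfrak a_k\cdot\mathcal I^{\boxtimes k})^{\mathfrak S_k}$. This proves the first assertion, and the second follows from (1) and (F2). ∎

**Proposition 9.** Assume $(\mathrm C_k)$. For all $a\ge1$ and $p\ge0$, the complex
$$\mathbf M=R\Gamma\bigl(H_a,\ F_p^-\otimes F_k^+(2)\bigr)$$
has depth at least $a+p+k$ at the origin, over $\Pi_a\otimes\Pi_p\otimes\Pi_k$.

*Proof.* Put $l=a+p$. Let $V$ be the complex of $A_a\otimes\Pi_p$-modules with $D(V)=(\mathfrak a_{a+p}^-)^\vee[p]$. By Lemma 8, $\Psi(V)=(F_p^-)^\vee[p]$. Using the inclusion $\Pi_l\subset\Pi_a\otimes\Pi_p$, put $V'=V\otimes_{\Pi_l}\mathbb C$.

*Step 1.* In Section 3 take $c=u=l$, and restrict to $h=y^l$. Lemma 3, Proposition 4 and Corollary 6(a) show that
$$E_{k'}\bigl(\sigma_{k'}^*\Theta(\overline{R_l})\bigr)$$
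is connective for all $d$ and all $k'\le k$.

Let $\mathcal J$ be the universal ideal on $H_d$. In (2), one component of the map is $x^l$, and the other is $y^l$ times a section of $\mathcal J$. Choose a locally free resolution of $\mathcal J$ to which $\chi_J$ lifts, by adding a free generator. Then Lemma 7 applies to (3) and gives
$$\sigma_{k'}^*\Theta(\overline{R_l})\cong\overline{\mathfrak a_l^\vee}\otimes_{A_l}\bigl(\mathcal J[1]\oplus S[1]\oplus S[2]\bigr)^{\boxtimes l}.$$
The summand with $a$ factors $\mathcal J[1]$ and $p$ factors $S[1]$ is $\Theta_d(V')$. Hence $E_{k'}\Theta_d(V')$ is connective.

*Step 2.* Put $m=a+k$ and $W=\operatorname{Ind}(V'\boxtimes R_k)$. By Corollary 6(b), the complex $D(W)\otimes_{A_m}(J[1])^{\boxtimes m}$ is connective for every ideal $J$ of finite colength. It stays connective when $D(W)$ is replaced by $\overline{D(W)}$.

Take $J=(x^m,y^m)^{m-1}$. It is the cone of a map $S^{m-1}\to S^m$ with entries in $(x^m,y^m)$. By Lemma 7, $\overline{D(W)}\otimes_{A_m}(S^m[1])^{\boxtimes m}$ is connective. Since $(\mathbb C^m)^{\otimes m}\otimes\varepsilon$ contains the trivial representation, $\overline{D(W)}^{\,\mathfrak S_m}$ lies in degrees at most $m$.

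*Step 3.* Put $Q=V\otimes_{A_a}(\mathfrak a_{a+k}^+)^\vee$. By (1),
$$D(W)^{\mathfrak S_m}=R\Gamma(\Psi(W)(-2))=W\otimes_{A_m}\mathfrak a_m^\vee=Q\otimes_{\Pi_l}\mathbb C.$$
So Step 2 says that $Q$, tensored with Koszul complexes on the generators of $\Pi_l$ and $\Pi_m$, lies in degrees at most $a+k$. The cohomology of $Q$ is graded and finitely generated over $\Pi_a\otimes\Pi_p\otimes\Pi_k$. By Nakayama's lemma, $Q$ itself lies in degrees at most $a+k$.

By (1), Lemma 8 and Grothendieck duality,
$$Q=R\Gamma\bigl((F_p^-)^\vee\otimes(F_k^+)^\vee(-2)\bigr)[p]=\mathbf M^\vee[p].$$
Thus $\operatorname{pd}\mathbf M\le a+p+k$. The ring has dimension $2(a+p+k)$, and the result follows. ∎

## 6. Proof of Theorem A

Let $Z\subset H_a$ be the locus of subschemes supported at the origin. Define a complex on $H_a$ by
$$\mathcal N=F_k^+(2)\otimes_{\Pi_k}\mathbb C.$$
Letting $p$ vary turns Proposition 9 into a local statement.

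**Proposition 10.** Assume $(\mathrm C_k)$. Let $\eta$ be the generic point of an irreducible closed subset of $Z$ whose general member is a local complete intersection. Then $\operatorname{depth}_\eta\mathcal N\ge a-k$.

*Proof.* We first show that
$$H^i_Z(H_a,\mathcal N\otimes\operatorname{Sym}^pB)=0\qquad\text{for } i<a-k \text{ and all } p\ge0. \tag{5}$$
Reduction modulo the $2k$ generators of $\Pi_k$ lowers depth by $2k$. So Proposition 9 shows that $R\Gamma(\mathcal N\otimes\Lambda^p\mathcal I)$ has depth at least $a+p-k$ at the origin.

Use the resolution
$$0\to\Lambda^p\mathcal I\to\Lambda^pS\otimes\mathcal O\to\Lambda^{p-1}S\otimes B\to\dots\to\operatorname{Sym}^pB\to0.$$
It is the alternating part of $[S\otimes\mathcal O\to B]^{\boxtimes p}$, so it is $\Pi_p$-linear. Over $Z$, the $S$-module $B$ is supported at the origin. The local cohomology of $R\Gamma(\mathcal N\otimes\Lambda^p\mathcal I)$ therefore has a filtration with pieces
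$$R\Gamma_Z(\mathcal N\otimes\operatorname{Sym}^{p-b}B)\otimes\Lambda^bH^2_0(S)\,[-p-b],\qquad 0\le b\le p.$$
The piece $b=0$ is a subcomplex. By induction on $p$, the other pieces lie in degrees greater than $a+p-k$. Hence the piece $b=0$ lies in degrees at least $a+p-k$. This is (5).

Let $\widetilde H=\operatorname{Spec}\operatorname{Sym}B$, the space of pairs $(K,\lambda)$ with $K\in H_a$ and $\lambda\in(S/K)^*$. Let $\widetilde Z$ and $\widetilde{\mathcal N}$ be the pullbacks of $Z$ and $\mathcal N$. Then (5) says that $H^i_{\widetilde Z}(\widetilde H,\widetilde{\mathcal N})=0$ for $i<a-k$.

Restricting $\lambda$ to polynomials of degree at most $2a$ gives a proper map to an affine space,
$$\beta:\widetilde H\to\operatorname{Spec}\Pi_a\times(S_{\le2a})^*.$$
Suppose that the form $(f,f')\mapsto\lambda(ff')$ on $S_{\le a}$ has rank $a$. Then its kernel is $K\cap S_{\le a}$, which generates $K$. So $\beta$ is injective, and hence finite, over the open set where this rank is at least $a$.

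Let $\tilde\eta$ be the generic point of the fibre of $\widetilde H$ over $\eta$. Complete intersections are Gorenstein, so $\tilde\eta$ lies over that open set. Localizing the vanishing at $\beta(\tilde\eta)$ gives $\operatorname{depth}_{\tilde\eta}\widetilde{\mathcal N}\ge a-k$. This depth equals $\operatorname{depth}_\eta\mathcal N$. ∎

We now violate this bound. Let $\mathfrak m=(x,y)$ and $k=108=3\cdot6^2$.

**Lemma 11.** Suppose that $K\in Z$ is generated at the origin by two elements $g_1,g_2\in\mathfrak m^{35}$. Then $\operatorname{pd}_K\mathcal N\ge k+36$.

*Proof.* For any pair $g=(g_1,g_2)$ of polynomials, let $\operatorname{Kos}(g)=\operatorname{cone}(S\xrightarrow{(g_2,-g_1)}S^2)$. Put
$$N_r(g)=\mathfrak a_r\otimes_{A_r}\operatorname{Kos}(g)^{\boxtimes r}.$$
This is a perfect complex over $\Pi_r$ that varies algebraically with $g$. For the given pair, $\operatorname{pd}_K\mathcal N$ is the projective dimension of $N_{108}(g)$ at the origin.

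*Three points.* We claim that $N_3(g')$ has depth at most $2$ at the origin whenever $g'_1,g'_2\in(x^3,y^3)$.

Let a superscript $-$ denote the part that is alternating in $z_1,z_2$. By (F3), restriction to $z_1=z_3$ gives an exact sequence
$$0\to\mathfrak a_3^-\to R_3^-\to(x_2-x_3,\ y_2-y_3)\,\mathbb C[z_2,z_3]\to0.$$
The middle term is free over $\Pi_3$. The last term has depth $3$, hence projective dimension $3$ over $\Pi_3$. So $\operatorname{pd}\mathfrak a_3^-=2$.

By Lemma 7, the fibre of $N_3(g')$ at the origin equals that of $\mathfrak a_3\otimes_{A_3}(S^2\oplus S[1])^{\boxtimes3}$. The summand with two factors $S[1]$ consists of two copies of $\mathfrak a_3^-[2]$. Hence $\operatorname{pd}N_3(g')\ge4$, which proves the claim.

*A grid.* Since $\mathfrak m^{35}\subset(x^{18},y^{18})$, we can write $g_i=b_ix^{18}+b_i'y^{18}$. Put $\xi_t(X)=\prod_{e=1}^6(X-et)$ and
$$g_i^t=b_i\,\xi_t(x)^3+b_i'\,\xi_t(y)^3.$$
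For $t\ne0$, consider the cycle consisting of the $36$ points $\xi_t(x)=\xi_t(y)=0$, each taken three times. After completion at this cycle, $N_{108}(g^t)$ is the external tensor product of $36$ complexes to which the claim applies.

Depth is additive under external tensor products, so the depth there is at most $72$. The projective dimension at the corresponding point of $\operatorname{Spec}\Pi_{108}$ is therefore at least $216-72=144$.

As $t\to0$, this point tends to the origin and $g^t$ tends to $g$. Projective dimension is upper semicontinuous, so $\operatorname{pd}_K\mathcal N\ge144=k+36$. ∎

*Proof of Theorem A.* Put $a=35^2=1225$. Two elements of $\mathfrak m^{35}$ with coprime forms of degree $35$ generate, at the origin, an ideal $K$ of colength $a$ containing $\mathfrak m^{69}$. This defines a morphism to $Z$ from an open subset of $(\mathfrak m^{35}/\mathfrak m^{70})^2$.

The fibre over $K$ lies in $(K/\mathfrak m^{70})^2$. So the image has dimension at least
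$$2\dim(\mathfrak m^{35}/K)=2(1225-630)=a-35.$$
(This count is a special case of a formula of Iarrobino [I].) Let $\eta$ be the generic point of the closure of the image. Then $\operatorname{codim}\eta\le a+35$, and Lemma 11 gives
$$\operatorname{depth}_\eta\mathcal N\le(a+35)-(k+36)=a-k-1.$$
By Proposition 10, $(\mathrm C_{108})$ is false. By Lemma 3, $(\mathrm C_k)$ is false for every $k\ge108$. Aval's upper bound turns the failure of equality into a strict inequality. ∎

## 7. Proof of Theorem B

On $H_{n,n+1}$ let $\mathcal P=\varpi^*P_n$, and let $L$ be the kernel of $B_{n+1}\to B_n$. We use the main theorem of [GKSX, §3], in the following form.

> For every $b\ge0$, the sheaf $\mathcal P\otimes B_n^{\otimes b}$ has no higher direct images under $\pi$, and the natural map $P_{n+1}\otimes B_{n+1}^{\otimes b}\to\pi_*(\mathcal P\otimes B_n^{\otimes b})$ is surjective.

Resolve $L^b$ by $[B_{n+1}\to B_n]^{\otimes b}$, which lies in degrees $0,\dots,b$. The theorem then gives
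$$R^d\pi_*(\mathcal P\otimes L^b)=0\qquad\text{for } b\ge0,\ d\ge\max(b,1). \tag{6}$$

**The grid family.** We use the grid deformation of Garsia and Haiman, as in [A]. Let $U$ be the affine space with a coordinate $\alpha_a$ for each row of $\mu$ and a coordinate $\beta_b$ for each column. Put
$$X_{[a,a']}=\prod_{e=a}^{a'}(x-\alpha_e),\qquad Y_{[b,b']}=\prod_{e=b}^{b'}(y-\beta_e).$$
Let $(a_1,b_1),\dots,(a_r,b_r)$ be the corners of $\mu$ in the shadow of $(i,j)$, with $a_1<\dots<a_r$. Define $Z_{ij}\subset U\times\mathbb C^2\times\mathbb P^{r-1}$ by the $r+1$ equations
$$X_{[i,a_1]}v_1=0,\qquad X_{[a_e+1,a_{e+1}]}v_{e+1}=Y_{[b_{e+1}+1,b_e]}v_e\quad(1\le e<r),\qquad Y_{[j,b_r]}v_r=0.$$
Setting the coordinates of the other corners to zero embeds $Z_{ij}$ in $Z_{00}$.

For $(i,j)=(0,0)$, the coefficient matrix is a Hilbert–Burch matrix of a flat family $U\to H_{n+1}$. Its value at $0$ is $I_\mu$, and its general value is the ideal of the points $(\alpha_a,\beta_b)$ with $(a,b)\in\mu$. The nested Hilbert scheme is the projectivization of the dualizing sheaf of the universal family [ES]. Therefore $Z_{00}=U\times_{H_{n+1}}H_{n,n+1}$, and $L=\mathcal O_{\mathbb P}(-1)$.

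The first $r$ equations are triangular in $v$. So a fibre of $Z_{ij}\to U$ can have dimension $e$ only if $e+1$ of the $\alpha$'s coincide. Hence $\dim Z_{ij}=\dim U$. It follows that $Z_{ij}$ is a complete intersection with dualizing sheaf $L^{-1}$, and that the fibre product defining $Z_{00}$ is Tor-independent.

Put $N_{ij}=R\Gamma(Z_{ij},\mathcal P)$. By base change, $N_{00}=P_{n+1}|_U$. Base change and (6) also give the case $(i,j)=(0,0)$ of
$$H^d(Z_{ij},\mathcal P\otimes L^b)=0\qquad\text{for } b\ge0,\ d\ge\max(b,1). \tag{7}$$

**Moving the hole.** Suppose that $(i+1,j)\in\mu$, and put $Z=Z_{ij}$ and $Z'=Z_{i+1,j}$. The first equation of $Z$ is $\ell w=0$, where $\ell=x-\alpha_i$ and $w=X_{[i+1,a_1]}v_1$. The subscheme $Z'$ is cut out in $Z$ by $w$. The equations of $Z$ form a regular sequence, so there is a periodic resolution on $Z$:
$$\cdots\xrightarrow{\,w\,}L^2\xrightarrow{\,\ell\,}L^2\xrightarrow{\,w\,}L\xrightarrow{\,\ell\,}L\xrightarrow{\,w\,}\mathcal O_Z\to\mathcal O_{Z'}\to0. \tag{8}$$
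For $e\ge1$, the bundle $L^e$ occurs in homological degrees $2e-1$ and $2e$, and $2e-1\ge e$. So (7) for $Z$ implies that
$$H^d(Z,\mathcal P\otimes L^b)\to H^d(Z',\mathcal P\otimes L^b)$$
is surjective for $d\ge b$. Thus (7) holds for $Z'$, and $N_{ij}\to N_{i+1,j}$ is a surjection of modules. The same argument applies to the step from $j$ to $j+1$. By induction, (7) holds for every cell.

By (F1) we have $\mathcal P^\vee\otimes L^{-1}\cong\mathcal P$ on $Z_{00}$. Grothendieck duality then makes $N_{ij}$ self-dual as a complex over $\mathbb C[U]$. It is concentrated in degree $0$, so it is a projective module.

Moreover, (8) identifies $R\mathcal Hom(\mathcal O_{Z'},\mathcal O_Z)$ with $\ell\mathcal O_Z\cong\mathcal O_{Z'}$. Hence the dual of the surjection $N_{ij}\to N_{i+1,j}$ is multiplication by $\ell$, as a map $N_{i+1,j}\to N_{ij}$. This map is therefore a split injection.

Iterating, multiplication by $X_{[0,i-1]}Y_{[0,j-1]}$ on $N_{00}$ factors as a surjection onto $N_{ij}$ followed by a split injection. Specializing at $0\in U$ and using Lemma 2, we obtain
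$$N_{ij}|_0\cong x_{n+1}^iy_{n+1}^jR_\mu\cong R_n/\operatorname{Ann}M_{\mu/ij}.$$
So $N_{ij}|_0$ has the same bigraded character as $M_{\mu/ij}$.

Over a general point of $U$, the scheme $Z_{ij}$ consists of $s$ reduced points. The fibre of $\mathcal P$ at each is the regular representation. Since $N_{ij}$ is projective, $M_{\mu/ij}$ is a sum of $s$ regular representations.

**The character.** The derived fibre of $Z_{ij}$ over $0$, with its torus action, depends only on $\tau$. Its fixed points are the $r$ coordinate points of $\mathbb P^{r-1}$. They map to the ideals $I_{\mu-\tau+\rho}\in H_n$, where $\mathcal P$ has character $\widetilde H_{\mu-\tau+\rho}$. Localization in equivariant $K$-theory gives
$$C_{\mu/ij}=\sum_\rho\gamma_{\tau\rho}(q,t)\,\widetilde H_{\mu-\tau+\rho},$$
with coefficients depending only on $\tau$ and $\rho$.

Take $\mu=\tau$ and $(i,j)=(0,0)$. The left side is then the characteristic of $R_\tau$ restricted to $\mathfrak S_{|\tau|-1}$, which is $\partial_{p_1}\widetilde H_\tau$. The $\widetilde H_\rho$ are linearly independent, so $\gamma_{\tau\rho}=c_{\tau\rho}$. ∎
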